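# Berezinskii–Kosterlitz–Thouless scaling of the antiferromagnetic order induced by subohmic baths

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the lattice field theory of an XXZ chain at zero magnetization whose spins couple to local baths with exponent $0<s<1$. We bound its renormalization group flow from both sides, with no truncation. Let $K$ be the Luttinger parameter, $\alpha$ the bath coupling and $K_c=1-s/2$. We prove that the critical coupling is of order $(K-K_c)^2$ for $K$ slightly above $K_c$. At $K=K_c$, the staggered magnetization lies between $e^{-C/\sqrt\alpha}$ and $e^{-c/\sqrt\alpha}$. For $s/2<K<K_c$ it is of order $\alpha^{K/(2-s-2K)}$, and the bounds are uniform through the crossover between these two laws.

## I. Introduction

A bath of oscillators can freeze a single quantum spin [1], and local baths can order a one-dimensional quantum liquid [2–4]. Bouverot-Dupuis, Majumdar, Rosso and Foini [5] studied this effect in the half-filled XXZ chain. They derived a dissipative sine-Gordon action and predicted that subohmic baths move the transition between the Luttinger liquid (LL) and the antiferromagnet (AFM) to $K_c=1-s/2$. They argued that it is of Berezinskii–Kosterlitz–Thouless (BKT) type. Their evidence consists of lowest-order renormalization group (RG) equations, a Gaussian variational ansatz that fails near the transition, and Langevin simulations.

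Later work supports this picture through a Coulomb gas mapping [6], event-chain Monte Carlo [7] and a functional RG for the related $U(1)$ action [8]. The doped chain is treated in [9]. These studies rely on approximate flows or finite systems.

Rigorous BKT results exist for short-range models. They include the low-temperature phase of the Coulomb gas [10,11], its transition line [12] and, in a recent preprint, the essential singularity of the planar XY model [13]. They do not cover a transition driven by a long-range interaction.

Here we prove the location, the parabolic shape and the essential singularity of the bath-driven transition, for every $0<s<1$. The last two require more than scaling dimensions. The flow must be followed over about $\alpha^{-1/2}$ scales without losing a constant factor at each one, and its escape to strong coupling must be turned into true order. To our knowledge this has not been done before.

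Section II defines the model and Sec. III states the results. Sections IV and V state and integrate the lower and upper bounds on the flow. Section VI discusses what remains open. The flow inequalities are proved in the appendices.

## II. Model

### A. Lattice action

We put the action of [5] on $\mathbb Z^2$, with unit velocity and with numerical factors absorbed into $\alpha,g\ge0$. Write $r=(x,\tau)$, $\theta=2\phi$ and $v=4\pi K$. The staggered part of $S^z$ is proportional to $n_r=\cos\theta_r$. The action is

$$
S=\frac1{2v}\sum_{\rm edges}(\nabla\theta)^2-g\sum_r\cos2\theta_r-\sum_{\{r,r'\}}J_{rr'}n_rn_{r'},\qquad J_{rr'}=\frac{\alpha\,\delta_{xx'}}{|\tau-\tau'|^{1+s}} .\tag{1}
$$

In the state $\langle\cdot\rangle^+_\Lambda$, the field vanishes outside the box $\Lambda$. The order parameter is

$$
m=\lim_{\Lambda\uparrow\mathbb Z^2}\langle n_0\rangle^+_\Lambda .
$$

The free state $\langle\cdot\rangle_B$ keeps only the terms inside a square $B$, with $\theta$ taken modulo a global shift by $2\pi$. We write $\bar n_B$ for the mean of $n$ over $B$.

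### B. Correlation inequalities

Take a centered Gaussian vector $(\gamma_1,\dots,\gamma_N,\rho,\rho')$ and weight its law by $\exp\sum_iJ_i\cos\gamma_i$, with $J_i\ge0$. The inequalities of Ginibre and of Fröhlich and Park [14,15] state that

$$
\langle\cos\rho\rangle\ge0,\qquad\langle\cos\rho\,;\cos\rho'\rangle\ge0,\qquad\langle\rho^2;\cos\rho'\rangle\le0,\tag{2}
$$

where the semicolon denotes a covariance. Hence $\langle\cos\rho\rangle$ increases, and $\langle\rho^2\rangle$ decreases, when a coupling increases or the Gaussian covariance matrix decreases. Uniform angles are included as limits of wide Gaussians.

Since $2n_rn_{r'}=\cos(\theta_r-\theta_{r'})+\cos(\theta_r+\theta_{r'})$, this applies to (1). So $m$ exists, increases with $\alpha$ and $g$, and decreases with $K$. Also $\langle n_rn_{r'}\rangle^+\ge m^2$, so $m>0$ implies long-range order.

Let $V_0$ and ${\rm Cov}_0$ denote Gaussian variances and covariances. Expanding the weight as $\sum_qa_qe^{iq\cdot\gamma}$, with $a_q=a_{-q}\ge0$, gives the Coulomb gas formula

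$$
\langle e^{i\rho}\rangle=e^{-V_0(\rho)/2}\,\mathbb E\,e^{-P_\rho},\qquad P_\rho={\rm Cov}_0(\rho,q\cdot\gamma).\tag{3}
$$

Here $q$ has probability proportional to $a_qe^{-V_0(q\cdot\gamma)/2}$. The polarization $P_\rho$ is linear in $\rho$ and symmetrically distributed. Therefore

$$
\mathbb EP_\rho^2=V_0(\rho)-\langle\rho^2\rangle,\qquad 1+\tfrac12\mathbb EP_\rho^2\le\mathbb Ee^{-P_\rho}\le e^{V_0(\rho)/2}.\tag{4}
$$

## III. Main results

Put $K_c=1-s/2$ and $\epsilon=K-K_c$.

**Theorem.** *Let $0<s<1$ and $s/2<K_0<K_c$. There are $\alpha_0,c,C>0$, depending only on $s$ and $K_0$, such that the following holds for $K_0\le K\le1$, $0<\alpha\le\alpha_0$ and $0\le g\le\alpha$.*

- *(a) Parabolic phase boundary. If $\epsilon>0$, then $m=0$ for $\alpha\le c\epsilon^2$, and $m>0$ for $\alpha\ge C\epsilon^2$.*
- *(b) Essential singularity. If $|\epsilon|\le c\sqrt\alpha$, then*
$$e^{-C/\sqrt\alpha}\le m\le e^{-c/\sqrt\alpha}.$$
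- *(c) Crossover. If $\epsilon<0$, then*
$$c\Big(1+\frac{C|\epsilon|}{\sqrt\alpha}\Big)^{-K/|\epsilon|}\le m\le C\Big(1+\frac{c|\epsilon|}{\sqrt\alpha}\Big)^{-K/|\epsilon|}.$$

At fixed $K\in(s/2,K_c)$, part (c) gives $m\asymp\alpha^{K/(2-s-2K)}$, with no logarithmic correction.

Monotonicity extends the theorem in two directions. First, $m>0$ for all $K\le K_c$, all $\alpha>0$ and all $g\ge0$. Second, for every $s>0$ and $K>\max(1/2,1-s/2)$, one has $m=0$ at small $\alpha$ and $g$. For $s\ge1$, this follows by comparison with a bath exponent slightly below 1.

The unordered phase has algebraic correlations. If $\alpha>0$ and $m=0$, Lemmas 1 and 3 below give, for a square of side $\ell=2^k$,

$$
c\,\ell^{-2K}\le\langle\bar n_B^2\rangle_B\le C\alpha^{-1}\ell^{-2K_c}.
$$

From now on $K_0\le K\le1$, and $c,C$ may change from line to line.

## IV. Lower bound on the flow

Let $B$ be a square of side $\ell=2^k$, and let $a_B$ be the mean of $\theta$ over its right column. Let $X_B$ be $\ell^{-1}$ times the sum of $\nabla\theta$ over its vertical (time) edges. Define

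$$
\kappa_k=V_0(X_B)-\langle X_B^2\rangle_B,\qquad w_k=\frac1{\ell^2}\sum_{r\in B}\langle\cos(\theta_r-a_B)\rangle_B,\qquad y_k=\alpha\ell^{2-s}w_k^2 .
$$

Thus $\kappa_k\ge0$ measures the reduction of the Luttinger parameter at scale $\ell$, and $y_k$ is the running bath coupling. We call the scale $k$ *saturated* if $\alpha\ell^{2-s}m^2>1$.

**Lemma 1.** *For every square $Q\supseteq B$, $\ \langle\bar n_B^2\rangle_Q\le m^2+C\ell^{s-2}/\alpha$.*

**Lemma 2.** *The sequence $\kappa_k$ is nondecreasing. There is $\kappa_*>0$ such that $\kappa_{k+1}\ge\min(\kappa_*,\kappa_k+cy_k)$ whenever $k$ is unsaturated.*

**Lemma 3.** *For every integer $d\ge0$,*

$$
w_k\ge c\,\ell^{-K}\exp\sum_{i=0}^{k-d-4}\big(c\kappa_i-C4^{-d}\big)_+ .
$$

They are proved in Appendices A–C. By (2), $\langle\bar n_B^2\rangle_B\ge\langle\bar n_B\cos a_B\rangle_B^2\ge w_k^2/4$. Lemma 1 therefore gives $y_k\le C$ on unsaturated scales. We show that this cannot persist.

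Let $\eta=\max(\sqrt\alpha,-\epsilon)$, and let $k_0$ be the least $k\ge0$ with $\alpha4^{-\epsilon k}\ge\eta^2$. Put $k_*=k_0+\lceil A/\eta\rceil$, with $A$ fixed below. If $\epsilon>0$, assume $\epsilon k_*\le1$, which holds when $\epsilon\le c\sqrt\alpha$.

Suppose that $k_*$ is unsaturated, so that all smaller scales are too. Lemmas 2 and 3 give $\kappa_i\ge c\eta^2$ for $i>k_0$. Choose $d=O(\log(2/\eta))$ so that the term $C4^{-d}$ is absorbed. For $k_0\le k\le k_*$ we obtain

$$
C\ge y_k\ge Y_k:=c\eta^2\exp\Big(c\sum_{k_0<i\le k-d-4}\kappa_i\Big).\tag{5}
$$

Since $Y_k$ is nondecreasing, Lemma 2 gives $\kappa_{k+t}\ge\min(\kappa_*,ctY_k)$. Hence $Y$ doubles within $CY_k^{-1/2}+d+4$ steps. Summing over the doublings, it exceeds the left side of (5) within

$$
C/\eta+C\log^2(2/\eta)\le C'/\eta
$$

steps. The constant $C'$ does not depend on $A$, so taking $A>C'$ gives a contradiction.

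Therefore $m^2>\ell_*^{s-2}/\alpha$, where $\ell_*=2^{k_*}$. If $|\epsilon|\le c\sqrt\alpha$, then $\ell_*\le e^{C/\sqrt\alpha}$. This proves the ordered part of (a) and the lower bound in (b).

If $\epsilon<0$, the definition of $k_*$ gives $\ell_*^{|\epsilon|}\le1+C|\epsilon|/\sqrt\alpha$. Then

$$
m^2>\frac{\ell_*^{-2K}}{\alpha\ell_*^{2|\epsilon|}}\ge c\,\ell_*^{-2K},
$$

which is the lower bound in (c).

## V. Upper bound on the flow

Appendix D writes the model as a positive mixture of Gaussian fields with dilute defects, and removes the defects scale by scale. The number $\varrho_k$ below bounds their density at scale $L^k$.

**Lemma 4.** *Let $0\le g\le\alpha\le\alpha_0$. There are a constant $L>1$ and numbers $\varrho_k\ge0$ with the following property. Put $\sigma_k=\sum_{j\le k}\varrho_j$. As long as $\sigma_{k-1}\le c$,*

$$
\varrho_k\le C\alpha L^{-2\epsilon k}e^{C\sum_{j<k}\sigma_j},\qquad m\le CL^{-Kk}e^{C\sum_{j<k}\sigma_j}.\tag{6}
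$$

### A. The case $K>K_c$

Suppose that $C\sigma_j\le\epsilon\log L$ and $\sigma_j\le c$ for $j<k$. Then $\varrho_j\le C\alpha L^{-\epsilon j}$ for $j\le k$, so $\sigma_k\le C\alpha/\epsilon$. If $\alpha/\epsilon^2$ is small enough, the induction continues for all $k$. Thus $m\le CL^{-K_ck}$ for all $k$, and $m=0$. This completes (a).

### B. The case $K\le K_c$

Put $G_k=\sum_{j\le k}L^{|\epsilon|j}$. While $\sum_{j<k}\sigma_j\le c$, Eq. (6) gives

$$
\sum_{j\le k}\sigma_j\le C\alpha\sum_{i\le j\le k}L^{2|\epsilon|i}\le C\alpha G_k^2 .
$$

The induction therefore continues while $G_k\le c'/\sqrt\alpha$, and gives $m\le CL^{-Kk}$.

Take the largest such $k$. For $\epsilon<0$ it satisfies $L^{|\epsilon|(k+2)}\ge1+c|\epsilon|/\sqrt\alpha$, which completes (c). For $\epsilon=0$ it satisfies $k+2\ge c'/\sqrt\alpha$. These bounds and monotonicity in $K$ complete (b). ∎

## VI. Discussion and conclusions

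Lemmas 2–4 place the flow of the model between two flows of BKT form that differ in their constants. This is enough to establish the shifted critical point proposed in [5], the parabolic separatrix, and the exponent $1/2$ of the essential singularity at $K=K_c$.

Several questions remain open. The theorem concerns the action (1), and we do not justify its derivation from the spin Hamiltonian. The constants are not sharp, so we do not obtain the singularity as $\alpha\downarrow\alpha_c>0$ at fixed $K>K_c$. Finally, we do not treat the ordered side for $s\ge1$, where the umklapp term takes part in the transition.

## Appendix A: Infrared bound

We prove Lemma 1 by Gaussian domination [16]. Work on a cylinder with $\theta=0$ for $|x|>R$, even time period $T$, and periodized couplings $J$. By (2), its correlations dominate those of $Q$.

Up to single-site terms, the bath action is $\frac12(n,\mathcal Ln)$. The operator $\mathcal L$ acts in each column, with symbol

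$$
\alpha\sum_{\tau\ne0}\frac{1-\cos\omega\tau}{|\tau|^{1+s}}\ge c\alpha|\omega|^s,\qquad|\omega|\le\pi .
$$

Let $Z(h)$ be the partition function with $n$ replaced by $n+h$ in this quadratic form.

The kernel $|\tau|^{-1-s}$ is a positive mixture of exponentials. So the bath and gradient couplings are both reflection positive across planes between time slices. This gives $Z(h)^2\le Z(h^+)Z(h^-)$, where $h^\pm$ are the two symmetrizations of $h$.

Since $n$ is bounded, $Z$ has a maximizer. Choose one with the fewest jumps between consecutive time slices. Reflecting at a jump would give a maximizer with fewer jumps, so there are none, and $Z(h)\le Z(0)$. At second order this yields $\langle(f,n)^2\rangle\le(f,\mathcal L^{-1}f)$ whenever $f$ has zero sum in every column.

Apply this to the nonzero frequencies of $f=\ell^{-2}1_B$. As $T\to\infty$ they contribute at most

$$
\frac{C}{\alpha\ell^3}\int_{-\pi}^{\pi}\frac{\min(\ell,|\omega|^{-1})^2}{|\omega|^s}\,d\omega\le\frac{C\ell^{s-2}}\alpha ,
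$$

where we used $s<1$.

The zero frequency contributes an average of $\langle n_rn_{r'}\rangle$ over all time separations. Fix $\Lambda$ and pin $\theta=0$ outside $(r+\Lambda)\cup(r'+\Lambda)$. This increases the correlation, and the result tends to $(\langle n_0\rangle_\Lambda^+)^2$ at large separation. Letting $T\to\infty$, and then $R\to\infty$ and $\Lambda\uparrow\mathbb Z^2$, bounds this contribution by $m^2$. ∎

## Appendix B: Screening produced by one scale

### 1. Decoupling

We use Neumann bracketing together with (2), in the spirit of [15]. Partition the edges of a square into cells, each of which is a single edge or the edge set of a subsquare. The subsquares are disjoint. Let $\xi$ be an independent Gaussian gradient field on each cell.

A global gradient is a gradient on each cell. So for every flow $j$,

$$
V_0\big((j,\nabla\theta)\big)\le V_0\big((j,\xi)\big)\le v\|j\|^2,\tag{7}
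$$

with equalities for a uniform flow.

Represent each neutral functional of $\theta$ by a flow, and replace $\nabla\theta$ by $\xi$. Give each subsquare an independent uniform zero mode. By (2) and (7), this *decoupling* lowers cosine averages and raises variances. If only the interactions inside subsquares are kept, the result is a product $\langle\cdot\rangle_{\rm d}$ of free states and Gaussian edges.

### 2. Proof of Lemma 2

Split a square $Q$ of side $2\ell$ into quarters, and put $X=X_Q$. Each quarter contributes $\kappa_k/4$ to $V_0(X)-\langle X^2\rangle_{\rm d}$. Hence $\kappa_{k+1}\ge\kappa_k$. Now assume that $k$ is unsaturated and $\kappa_k\le\kappa_*$.

Let $B,B'$ be the lower-left and upper-left quarters. For $r\in B$ and $r'\in B'$ in the same column, also keep the part $2\lambda\cos(\theta_r-\theta_{r'})$ of the bath term, with $\lambda=\alpha(2\ell)^{-1-s}/4$.

Represent $a_{B}-a_{B'}$ by the flow $j$ of strength $1/\ell$ along the $\ell$ disjoint paths with corners

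$$
(\ell,\ell+i),\quad(\ell+i,\ell+i),\quad(\ell+i,\ell+1-i),\quad(\ell,\ell+1-i),\qquad1\le i\le\ell .
$$

It uses no edge inside $B$ or $B'$, and $\|j\|^2\le3$. Let $Y$ be $(j,\xi)$ plus an independent Gaussian of variance 2. This extra noise only raises $\langle X^2\rangle$ further.

Put $M_x=\sum_{\tau:(x,\tau)\in B}e^{i(\theta_{x\tau}-a_B)}$, and define $M'_x$ in the same way for $B'$. The retained links have weight

$$
\exp\Big(2\lambda\,{\rm Re}\,e^{iY}\sum_xM_x\overline{M'_x}\Big)=\sum_{\nu\in\mathbb Z}e^{i\nu Y}\Phi_\nu .
$$

Each $\Phi_\nu$ is a positive combination of imaginary exponentials, and $|\Phi_\nu|\le\Phi_0$. Put $N_\nu=\langle\Phi_\nu\rangle_{\rm d}$. By the added noise, $\langle e^{i\nu Y}\rangle_{\rm d}\le e^{-\nu^2}$, so the weight has mean at most $2N_0$. By (2), each term has nonpositive covariance with $X^2$. Keeping only $\nu=1$ gives

$$
\kappa_{k+1}-\kappa_k\ge-\frac{\langle X^2;e^{iY}\Phi_1\rangle_{\rm d}}{2N_0}.\tag{8}
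$$

Write $X=X'+X''$, with $X'=(X_B+X_{B'})/2$. Reflecting $B$ alone in time reverses $X_B$ and fixes every $M_x$, and likewise for $B'$. So $\langle X'\Phi_1\rangle_{\rm d}=0$. Also $\langle X'^2;\Phi_1\rangle_{\rm d}\le0$. Differentiating (3) twice at $\rho=Y$ in the direction $X''$, we get

$$
-\langle X^2;e^{iY}\Phi_1\rangle_{\rm d}\ge N_1\langle e^{iY}\rangle_{\rm d}\Big[\widetilde{\mathbb E}(b+P_{X''})^2-\frac{\kappa_k}2\Big].
$$

Here $\widetilde{\mathbb E}$ is tilted by $e^{-P_Y}$, and $b={\rm Cov}_0(X'',Y)$.

The paths have mean vertical length $\ell$, so $|b|=v/2$. Since $V_0(Y)\le3v+2$, Eqs. (3), (4) and Cauchy–Schwarz give $\langle e^{iY}\rangle_{\rm d}\ge c$ and $|\widetilde{\mathbb E}P_{X''}|\le C\sqrt{\kappa_k}$. For small $\kappa_*$, Eq. (8) becomes

$$
\kappa_{k+1}-\kappa_k\ge cN_1/N_0 .\tag{9}
$$

To bound this ratio, introduce two bosonic modes $A_x,D_x$ per column and the coherent vector

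$$
\Omega(M)=\exp\Big(\sqrt\lambda\sum_x\big(M_xA_x^\dagger+\overline{M_x}D_x^\dagger\big)\Big)|0\rangle .
$$

Let $\Omega_\nu$ be its component with $\nu$ more $A$-quanta than $D$-quanta. Then $\Phi_\nu=(\Omega_\nu(M'),\Omega_\nu(M))$. Since $M$ and $M'$ are independent copies, $N_\nu=\|\Psi_\nu\|^2$ with $\Psi_\nu=\langle\Omega_\nu(M)\rangle_B$.

The mode $A=\ell^{-1/2}\sum_xA_x$ satisfies $A\Omega_\nu=\zeta\Omega_{\nu-1}$, where $\zeta=\sqrt{\lambda/\ell}\sum_xM_x$. By (2),

$$
(\Psi_0,A\Psi_1)=\langle\zeta\Phi_0\rangle_{\rm d}\ge\langle\zeta\rangle_BN_0\ge c\sqrt{y_k}\,N_0 .
$$

On the other hand,

$$
\|A^\dagger\Psi_0\|^2=N_0+\langle\zeta\overline{\zeta'}\Phi_{-1}\rangle_{\rm d}\le N_0+\langle|\zeta|^2\Phi_0\rangle_{\rm d}.
$$

The weight $\Phi_0/N_0$ describes the linked model with infinite noise on $Y$. Its cosine averages are below those of $Q$. Thus

$$
\langle|\zeta|^2\Phi_0\rangle_{\rm d}/N_0\le2\lambda\ell^3\langle\bar n_B^2\rangle_Q\le C,
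$$

by Lemma 1 and because $k$ is unsaturated. Cauchy–Schwarz now gives $N_1\ge cy_kN_0$, and (9) finishes the proof. ∎

## Appendix C: Feedback of screening on the bath coupling

We prove Lemma 3. For bounded $\ell$ it follows from (3) and (4). Otherwise, by (2), it suffices to treat the sites $z$ at distance at least $\ell/4$ from the boundary of $B$.

The lattice Green function defines a unit flow out of $z$. Its component along $e$ at $r$ is [17]

$$
\frac{e\cdot(r-z)}{2\pi|r-z|^2}+O(|r-z|^{-2}).
$$

Cut it off linearly between sup-distances $\ell/8$ and $\ell/4$. This leaves a charge $O(\ell^{-2})$ per site. Spread that charge uniformly within each column, and then move it along the rows to the right column. The resulting flow $j$ represents $a_B-\theta_z$, and $v\|j\|^2/2=K\log\ell+O(1)$.

For each $R=2^{i+d}\le\ell/16$, tile $z+[0,R)\times[R,2R)$ by $4^d$ squares of side $2^i$. Decouple, with these squares and all remaining single edges as cells.

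On each square, $j$ is a uniform flow with vertical component at least $c/R$, plus an error $O(2^i/R^2)$ per edge. The error has Gaussian variance $O(16^{-d})$. By reflection symmetry, the polarizations of uniform vertical and horizontal flows are uncorrelated. The polarization $P$ of the square therefore satisfies

$$
c4^{-d}\kappa_i-C16^{-d}\le\mathbb EP^2\le C .
$$

By (4), $\log\mathbb Ee^{-P}\ge c\,\mathbb EP^2$. Multiplying (3) over the cells and using (7) proves the lemma. ∎

## Appendix D: Multiscale expansion

We prove Lemma 4. From Fröhlich and Spencer [10] we take the ideas of expanding in positive terms and of using spin waves that are constant on neutral clusters. The additional task here is to avoid any constant loss per scale.

Fix $\Lambda$ and let $\mu$ be the Gaussian measure with $\theta=0$ outside $\Lambda$. Put $\ell_k=L^k$, and let $D(u,R)$ be the closed disc of center $u$ and radius $R$. Large constants $L,\Gamma,h$ are chosen in this order. The constant $C_0$ is absolute.

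### 1. Histories

After $k$ steps we will have sums over *histories*,

$$
Z=\sum\int F\,d\mu,\qquad Z\langle n_0\rangle_\Lambda^+=\sum\int F^\circ d\mu,\qquad|F^\circ|\le F .
$$

We call $Z^{-1}\int F\,d\mu$ the probability of a history.

To start, note that an interaction factor with coupling $J$ equals $1+(e^{2J}-1)\tilde f$ up to a constant factor, with $0\le\tilde f\le1$. Expand the product. A history is a set of selected terms, $F$ is their product, and $F^\circ=n_0F$. The origin and the sites of the selected terms are the *live points*. The selected bath terms connect them into *classes*, and the class of the origin is *marked*.

In general, a history after $k$ steps carries the following data.

- Live points, divided into classes, one of which is marked. Each point $u$ has a region $O_u\subset D(u,6\ell_k)$ and is *raw* or *harmonic*. Initially all points are raw and $O_u=D(u,1)$.
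- A frozen set $\mathcal S\subset\mathbb R^2$, initially the union of the unit discs centered outside $\Lambda$.
- Dead points $(j,u)$ with $j<k$. Those with the same $j$ are more than $5\ell_{j+1}$ apart.

For a harmonic point, $O_u=D(u,\ell_k)$, and this disc is disjoint from $\mathcal S$ and from the other regions.

Let $\pi_j$ act around each dead point $(j,u)$ by the radial map $t\mapsto2(t-6\ell_j)_+$ for $t\le12\ell_j$, and as the identity elsewhere. Put $T_k=\pi_{k-1}\circ\dots\circ\pi_0$. This map is $2^k$-Lipschitz and moves points by at most $\ell_k$. For a Lipschitz function $f$ on $\mathbb R^2$, define the lattice function

$$
[f]_k(r)=\int_{[-1/2,1/2]^2}f(T_k(r+y))\,dy .
$$

Call $f$ *admissible* if it vanishes on $\mathcal S$ and equals a constant $f_u\in\pi\mathbb Z$ on each live region, with these constants congruent modulo $2\pi$ within each class. We maintain two properties, both clear at $k=0$.

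**(I)** For admissible $f$, translation of $\theta$ by $[f]_k$ fixes $F$. It multiplies $F^\circ$ by $\cos f_u$, where $u$ belongs to the marked class.

**(II)** Let $u$ be harmonic, and let $f$ equal 1 on $O_u$ and 0 on $\mathcal S$ and on the other regions. Then $F(\theta+t[f]_k)$ and $F^\circ(\theta+t[f]_k)$ contain only the Fourier modes $0,\pm1$ in $t$.

Whenever such an $f$ exists, let $\Pi_u$ be the uniform average over $t\in[0,2\pi]$. By (I), it does not depend on $f$. For harmonic $u$, positivity and (II) give

$$
F\le2\Pi_uF .\tag{10}
$$

### 2. One step

Join two classes if they have points within distance $5\ell_{k+1}$, and call the connected components *clusters*. A cluster within $5\ell_{k+1}$ of $\mathcal S$ is frozen: its regions are added to $\mathcal S$ and its points are discarded. In the other clusters, a point is *isolated* if no other live point lies within $5\ell_{k+1}$.

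*Non-isolated points.* Keep at most half of them, by a fixed rule, so that each of the others is within $5\ell_{k+1}$ of a kept one. For example, keep the smaller color class of each tree in a spanning forest. Each kept point becomes raw and absorbs the regions of the points assigned to it.

*Isolated points.* If $u$ forms an unmarked class by itself, first relabel it raw. Define its crowding by

$$
\chi_u=\ell_k^{-2}\sum_{\substack{(j,u')\ {\rm dead}\\|u'-u|\le2\ell_{k+1}}}\ell_j^2 .
$$

If $\chi_u>1/6$, the point survives with its type, and nothing is integrated.

Otherwise put $R=\ell_{k+1}-2^{k+2}$. Put $R'=\ell_k$ if $u$ is harmonic and $R'=6\ell_k$ if it is raw. Let $f^u$ equal 1 on $D(u,R')$, vanish outside $D(u,R)$, and interpolate logarithmically. The functions $a_u=[f^u]_k$ have gradients with disjoint supports. Under $\mu$ we can therefore write

$$
\theta=\theta^\perp+\sum_ut_ua_u,
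$$

where $\theta^\perp$ and the $t_u$ are independent, and $t_u$ has variance $v/\|\nabla a_u\|^2$.

By (I), $F$ and $F^\circ$ are $2\pi$-periodic in $t_u$. Integrating over $t_u$ thus averages them against

$$
H(t)=1+2\sum_{\nu\ge1}p^{\nu^2}\cos\nu t,\qquad p=\exp\Big(-\frac v{2\|\nabla a_u\|^2}\Big).
$$

We check below that $p\le1/4$. We split $H$ into nonnegative parts, each of which creates a new history.

- For a raw point, write $H=(1-2p-3p^4)+2p(1+\cos t)+H'$. Here $0\le H'\le6p^4$ and $H\ge1/3$. The three outcomes are dead, harmonic and raw.
- For an unmarked singleton, (I) gives $\pi$-periodicity. Use only the even modes of $H$, split as $(1-3p^4)+H'$ with $0\le H'\le6p^4$. The outcomes are dead and raw.
- For a harmonic point, (II) lets us replace $H$ by $(1-p)+2\pi p\,\delta_0$. The outcomes are dead and harmonic.

Every isolated survivor receives the region $D(u,\ell_{k+1})$. The survivors of a cluster form one new class, which is marked if the cluster contained the marked class.

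To check (I), let $f$ be admissible for the new history. Then $[f]_{k+1}=[f\circ\pi_k]_k$, and $f\circ\pi_k$ is constant on every old region. For an integrated survivor $u$, the gradient of $[f]_{k+1}$ vanishes wherever $\nabla a_u\ne0$, because of the margin $2^{k+2}$ in $R$. So the translation does not change $t_u$. At a newly dead point, the uniform average lets us add any multiple of $f^u$. We can thus make $f\circ\pi_k$ admissible for the old history, and (I) follows.

The same argument shows that shifting the new region of an integrated survivor translates its kernel. This proves (II). It also shows that the new $\Pi_u$ replaces that kernel by its mean.

If the marked cluster has no survivor, we may shift all its points by $\pi$. This gives $F^\circ=-F^\circ=0$. We stop a history when this happens or when the marked cluster is frozen.

### 3. The survival factor

For a dead point $(j,u)$ put $D_{j,u}=D(u,13\ell_j)$. Let $\mathcal N_k(y)$ count those discs with $j<k$ that contain $y$. The local Lipschitz constant of $T_k$ is at most $2^{\mathcal N_k}$, and $T_k$ is the identity where $\mathcal N_k=0$. Discs of the same scale are disjoint, so

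$$
4^{\mathcal N_k}-1=3\sum_{j<k}\sum_u1_{D_{j,u}}4^{\mathcal N_j}.\tag{11}
$$

By induction on $j$,

$$
\int_{D_{j,u}}4^{\mathcal N_j}\le(1+6\chi_u)|D_{j,u}|\le2|D_{j,u}|,
$$

since a point dies only when $\chi_u\le1/6$. Jensen's inequality and (11) then give

$$
\|\nabla a_u\|^2\le\int|\nabla(f^u\circ T_k)|^2\le\frac{2\pi}{\log(R/R')}+\frac{C_0\chi_u}{\log^2(R/R')} .
$$

Hence $p\le(R'/R)^Ke^{C_0\chi_u}$, which is below $1/4$ for large $L$. With $q=L^{-K}e^{2^{-k}}$, we obtain

$$
p\le qe^{C_0\chi_u}\ \text{ (harmonic)},\qquad p\le6qe^{C_0\chi_u}\ \text{ (raw)}.\tag{12}
$$

### 4. Joint bound for classes and dead points

We construct activities $z_k(A)$, independent of $\Lambda$, for finite sets $A$ of typed points, marked or unmarked. Give a harmonic point the weight $h$ and a raw point the weight $4C_0h$. Let $\omega(A)$ be the product of the weights.

Let $\varrho_k$ be the least number such that, for all sites $r$ and all $t\ge1$, the unmarked activities satisfy

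$$
\ell_k^2\sum_{A\ni r}z_k(A)\omega(A)\le20\varrho_k,\qquad\ell_k^2\sum_{\substack{A\ni r\\{\rm diam}A\ge t\ell_k}}z_k(A)\omega(A)\le\varrho_kt^{-s}.\tag{13}
$$

Let $\varrho_k^*$ be the sum of $z_k(A)\omega(A)$ over all marked $A$.

Let $\mathcal A$ be a family of disjoint typed sets, exactly one of them marked. Let $\Pi_{\mathcal A}$ be the product of $\Pi_u$ over its harmonic points. Our inductive claim is

$$
\frac1Z\sum_{\text{histories}\,\supset\,\mathcal A}e^{\sum_{\rm dead}\psi(j,u)}\int\Pi_{\mathcal A}F\,d\mu\le\prod_{A\in\mathcal A}z_k(A)\ \exp\sum_{j<k}\frac{20\varrho_j}{\ell_j^2}\sum_u\psi(j,u).\tag{14}
$$

The sum on the left runs over unstopped histories having the members of $\mathcal A$ among their classes. The claim is made for every deterministic $\psi$ with

$$
0\le\psi(j,u)\le\Gamma\sum_{i\ge k-j}L^{-2i}.\tag{15}
$$

At $k=0$, given terms are all selected with probability at most $\prod(e^{2J}-1)$. For $|A|\ge2$, let $z_0(A)$ be the sum of these products over spanning trees of $A$. Let $z_0=e^{2g}-1$ for an unmarked singleton, and $z_0=1$ for the marked singleton $\{0\}$. Marked sets must contain the origin.

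There are at most $4^n$ plane trees with $n$ edges. A tree of diameter at least $t$ has an edge of length at least $t/n$. Hence $\varrho_0\le C\alpha$ and $\varrho_0^*\le C$ for small $\alpha_0$.

For the inductive step, fix a family at level $k+1$. Sum over its parent clusters and over the outcomes at their points. Isolation is determined by the parent cluster alone. We compare the new projected integral with the old one, point by point. By (10), (12) and $H\ge1/3$, an isolated point costs at most $e^{\Gamma\chi_u}$ times the following factor, after enlarging $C_0$.

| Transition | Factor |
|---|---|
| harmonic → harmonic | $q$ |
| raw → harmonic | $C_0q$ |
| raw → raw, or unmarked singleton → raw | $C_0q^4$ |
| death, including its factor $e^{\psi}$ | $2e^\Gamma$ |

The first line carries no constant because the new $\Pi_u$ turns the kernel $2\pi p\,\delta_0$ into exactly $p\,\Pi_u$. The table also covers crowded points, once $e^{\Gamma/6}\ge L^4$. A non-isolated point costs at most 2, by (10).

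The factors $e^{\Gamma\chi_u}$ add $\Gamma L^{-2(k-j)}$ to $\psi(j,\cdot)$ on disjoint discs. The enlarged $\psi$ therefore obeys (15) at level $k$. On the right side of (14), each disc costs at most $e^{E_k}$, where $E_k=500\,\Gamma L^2\sigma_{k-1}$.

Consider now the classes outside the parent clusters. Their new deaths contribute at most

$$
\prod_A\Big(1+e^{\Gamma|A|}\sum_{u\in A}\psi(k,u)\Big),
$$

and summing over their outcomes restores the old integral. Expand this product, insert the missing projections at a cost $2^{|A|}$, and apply (14) to the enlarged family. For $h\ge2e^\Gamma$, Eq. (13) bounds the result by $\exp\big(20\varrho_k\ell_k^{-2}\sum_u\psi(k,u)\big)$.

Finally, drop the constraints between different parent clusters. This proves (14) at level $k+1$. The new activity is the sum, over one parent cluster and its outcomes, of $\prod z_k$ times the point factors above, with $e^{\Gamma\chi_u}$ replaced by $e^{E_k}$.

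### 5. Recursion for the norms

Assume $\sigma_k\le c$, so that $E_k\le1$, and put $\bar q=qe^{E_k}$. Multiply each point factor by the ratio of new to old weight. For large $L$ and then large $h$, these rescaled factors obey the following bounds.

- For an isolated point, the surviving outcomes total at most $\bar q$, and all outcomes total at most $2\bar q\le1/4$.
- For an isolated unmarked singleton, survival totals at most an absolute constant times $\bar q^4$. This is below $\frac12L^{-s}\bar q^2$, because $2K_0>s$.
- Non-isolated points cost $O(h^{-1/2})\le\frac12L^{-s}\bar q^2$ each, because at most half are kept.

First consider clusters made of one unmarked class, and put $\Theta=L^{2-s}\bar q^2$. A descendant of diameter at least $t\ell_{k+1}$ has two or more points, and its parent has diameter at least $tL\ell_k$. Its total factor is at most $\bar q^2$. This is immediate for a parent with two isolated points, and follows from $(2\bar q)^3\le\bar q^2$ or the third bound otherwise. The contribution to the second sum in (13) is at most $\Theta\varrho_kt^{-s}$.

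In the first sum, parents with two or more points, all isolated, have diameter at least $L\ell_k$. They contribute at most $4\Theta\varrho_k$. The other parents contribute at most $10\Theta\varrho_k$. The total is below $20\Theta\varrho_k$.

Next consider clusters of $n\ge2$ classes. Each class carries a spare factor $e^{-|A|}$, and $|A|^ie^{-|A|}\le i!$. The usual sum over plane spanning trees [18] bounds their contribution to the first sum in (13) by

$$
\ell_{k+1}^2\,4^n\,(11\ell_{k+1})^{2(n-1)}\big(20\varrho_k\ell_k^{-2}\big)^n\le(C\varrho_k)^n .
$$

If the diameter is at least $t\ell_{k+1}$, then either $t\le10n$ or one class has diameter at least $t\ell_{k+1}/2n$. The second sum thus gains a factor $Cn^{1+s}t^{-s}$. Both series in $n$ are $O(\varrho_k^2)$.

A marked class that forms a cluster by itself has total survival factor at most $\max(\bar q,4\bar q^2)=\bar q$. Larger marked clusters are bounded by the same tree sum. Altogether,

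$$
\varrho_{k+1}\le(L^{2-s}\bar q^2+C\varrho_k)\varrho_k,\qquad\varrho^*_{k+1}\le(\bar q+C\varrho_k)\varrho_k^* .
$$

Since $\bar q=L^{-K}\exp(2^{-k}+C\sigma_{k-1})$ and $2-s-2K=-2\epsilon$, iteration gives (6) with $\varrho_k^*$ in place of $m$.

### 6. Removing the boundary

Histories in which the marked class has died contribute nothing to $\langle n_0\rangle^+_\Lambda$. By (10) and (14), the histories still unstopped after $k$ steps have total probability at most $\varrho_k^*$. It remains to show that, for fixed $k$, the marked cluster is frozen with vanishing probability as $\Lambda\uparrow\mathbb Z^2$.

By (14) and the tree bound, the probability that a cluster at step $j$ joins $D(0,R)$ to the exterior of $D(0,\tilde R)$ is bounded by the tail of a convergent series independent of $\Lambda$. It tends to zero as $\tilde R\to\infty$. The same holds for the probability that the marked cluster leaves $D(0,\tilde R)$.

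The set $\mathcal S$ grows only by absorbing nearby clusters. By induction on $j$, it meets any fixed disc with vanishing probability as $\Lambda\uparrow\mathbb Z^2$. So the marked cluster is frozen with vanishing probability, and $m\le\varrho_k^*$. ∎

## References

1. A. J. Leggett et al., Rev. Mod. Phys. **59**, 1 (1987).
2. M. A. Cazalilla, F. Sols and F. Guinea, Phys. Rev. Lett. **97**, 076401 (2006).
3. E. Malatsetxebarria, Z. Cai, U. Schollwöck and M. A. Cazalilla, Phys. Rev. A **88**, 063630 (2013).
4. Z. Cai, U. Schollwöck and L. Pollet, Phys. Rev. Lett. **113**, 260403 (2014).
5. O. Bouverot-Dupuis, S. Majumdar, A. Rosso and L. Foini, Phys. Rev. B **109**, 205148 (2024); arXiv:2312.13095.
6. O. Bouverot-Dupuis, arXiv:2403.06618.
7. O. Bouverot-Dupuis, A. Rosso and M. Michel, Phys. Rev. B **112**, 035148 (2025).
8. O. Bouverot-Dupuis, V. Grison and N. Paris, Phys. Rev. B **113**, 174503 (2026).
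9. O. Bouverot-Dupuis, A. Rosso and L. Foini, arXiv:2607.00086.
10. J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).
11. D. H. U. Marchetti and A. Klein, J. Stat. Phys. **64**, 135 (1991).
12. P. Falco, Commun. Math. Phys. **312**, 559 (2012).
13. OpenAI, *Essential Singularity of the Correlation Length in the Planar XY Model*, preprint, github.com/openai/math (2026).
14. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
15. J. Fröhlich and Y. M. Park, Commun. Math. Phys. **59**, 235 (1978).
16. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
17. G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010), Sec. 4.4.
18. D. C. Brydges, *A short course on cluster expansions*, Les Houches lectures (1984).
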